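\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\td}{\tilde{\delta}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tm}{\tilde{\mu}}
\newcommand{\bg}{\mathbf{g}}

\begin{document}

\title{$\tilde{\delta}$ Gravity and Kerr Solution.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $\td$ Gravity, the metric $g_{\alpha\beta}$ is accompanied by a second symmetric tensor $\tg_{\alpha\beta}$, and light follows the effective metric $\bg=g+\tg$. We show that the known static solutions, apart from one curve in their parameter plane, are not black holes: their would-be horizon is visible from outside. We then find in closed form all stationary, asymptotically flat solutions, in the extended harmonic gauge, that are regular at the future horizon of a subextremal Kerr metric. When $\td$ Matter has the same specific angular momentum as ordinary matter, we prove that $\bg$ is a black hole with no singularity on or outside its horizon, for every positive $\td$ mass and every spin $|a|\leq 0.998\mu$. No expansion in either parameter is made. For nonzero spin, the horizon is not generated by a combination of the stationary and axial Killing fields. For zero spin, we compute the horizon radius, the surface gravity, the shadow and the deflection of light.
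\end{abstract}

\section*{Introduction.}

General Relativity (GR) fits the cosmological observations only after Dark Matter and Dark Energy are added to it, and neither has been identified. This motivates the study of modified theories of gravity. Any such theory must also account for black holes, including the rapidly rotating ones that accretion is expected to produce, with spins up to about $0.998$ times the extremal value \cite{Thorne}.

One of these theories is $\td$ Gravity, introduced by Alfaro, Gonz\'alez and \'Avila \cite{AGA}. It gives every field a partner, so that the metric comes with a tensor $\tg_{\alpha\beta}$ and matter comes with $\td$ Matter. It has been applied to the accelerated expansion of the Universe \cite{Alfaro,Cosmo} and to galactic rotation curves \cite{NR}.

In \cite{Schw} (see also \cite{Review}), Alfaro and Gonz\'alez solved the vacuum equations for a static, spherically symmetric and diagonal ansatz. Besides the mass $\mu$, their solution contains a $\td$ mass $a_0\mu$ and a constant $a_1$, whose meaning was left open. They proposed to locate the horizon where the effective spatial metric stops being positive, and postponed the study of that surface. We know of no later work that treats rotation, or that shows that the model has a black hole with nonzero $\td$ mass.

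Here we settle both points. In \textbf{Section \ref{Sec:Model}}, we recall the model and show that the surface proposed in \cite{Schw} is generically not a horizon (Result I). In \textbf{Section \ref{Sec:Kerr}}, we obtain all regular stationary solutions over the Kerr metric (Result II), and prove that the effective metric is a black hole in a range that includes arbitrarily large $\td$ mass (Result III). The main estimate is in \textbf{Appendix A}. In \textbf{Section \ref{Sec:Schw}}, we work out the non-rotating black hole, which is also new.

Several ingredients come from elsewhere. The horizon-penetrating harmonic coordinates are those of Cook and Scheel \cite{CS}. Differentiating a family of exact metrics is the standard way to solve the linearized Einstein equations. Our uniqueness proof starts from a theorem of Andersson, H\"afner and Whiting \cite{AHW}, and nothing else in the paper depends on that theorem. Obstructions to horizons for two simultaneously diagonal metrics are known in bimetric gravity \cite{DJ}, and non-Killing horizons were found for disformal Kerr metrics in \cite{ABCH}.

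The reader should keep one point in mind. We take the model as it is defined in \cite{Schw}. Its law for light rays is not invariant under $\tg\rightarrow\tg+\mathcal{L}_\xi g$, so the gauge condition is part of the physical definition of the model. We keep the extended harmonic condition of \cite{Schw}, but we impose it in harmonic coordinates that cover the future horizon. Newton's constant and the speed of light are set to one.

\section{\label{Sec:Model}$\td$ Gravity.}

\subsection{Equations of Motion:}

Let $\td$ denote the first variation in the direction $\td g_{\alpha\beta}=\tg_{\alpha\beta}$. The field equations are Einstein's equations together with their $\td$ variation \cite{Cosmo,Schw}. In vacuum they are:
\begin{equation}
\label{EOM}
R_{\alpha\beta}[g]=0,\qquad \td R_{\alpha\beta}\equiv\frac{d}{ds}R_{\alpha\beta}[g+s\tg]\Big|_{s=0}=0.
\end{equation}
The second equation is exact, and $\tg$ need not be small. The extended harmonic gauge is:
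\begin{equation}
\label{Gauge}
\Gamma^\gamma\equiv g^{\alpha\beta}\Gamma^\gamma_{\alpha\beta}=0,\qquad \td\Gamma^\gamma=0,
\end{equation}
and the boundary conditions at infinity are $g_{\alpha\beta}\rightarrow\eta_{\alpha\beta}$ and $\tg_{\alpha\beta}\rightarrow0$.

\subsection{Test Particle:}

Massive particles move on curves that are timelike for $g$. Light moves on null geodesics of \cite{Alfaro,Schw}:
\begin{equation}
\bg_{\alpha\beta}=g_{\alpha\beta}+\tg_{\alpha\beta}.
\end{equation}
Accordingly, the \emph{black hole} is the set of events from which no future-directed $\bg$-causal curve reaches arbitrarily large distances, and the \emph{event horizon} is its boundary. In general $\bg$ does not solve Einstein's equations, and (\ref{EOM}) does not even guarantee that it is Lorentzian. So the existence of black holes cannot be inferred from GR.

\subsection{\label{Sub:Static}Static Solutions:}

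Put $x=r/\mu-1$ and $\psi(x)=\frac{x}{2}\ln\frac{x+1}{x-1}-1$. In the solution of \cite{Schw}, $g$ is the Schwarzschild metric and $\bg=-f_Adt^2+f_Bdr^2+f_Fr^2d\Omega^2$, with:
\begin{gather}
f_A=\frac{n_A}{(x+1)^2},\qquad f_B=\frac{n_B}{(x-1)^2},\qquad f_F=1+\frac{2a_0+2a_1\psi}{x+1},\label{Static}\\
n_A=x^2-1-2a_0x+2a_1\psi,\qquad n_B=2(x^2-1)(1+a_1\psi')-n_A.\nonumber
\end{gather}
The terms proportional to $a_1$ are exactly $\mathcal{L}_\xi g$ with $\xi=a_1\mu\psi\,\partial_r$. Thus $a_1$ is the amplitude of a residual $\td$ gauge transformation that diverges at $r=2\mu$.

Assume $(a_0,a_1)\neq(0,0)$. Since both tensors are diagonal, the scalar $\tg_{\alpha\beta}\tg^{\alpha\beta}$ is a sum of squares, and:
\begin{equation}
\tg_{\alpha\beta}\tg^{\alpha\beta}\geq\left(\frac{\tg_{tt}}{g_{tt}}\right)^2=\frac{4(a_1\psi-a_0x)^2}{(x^2-1)^2}\rightarrow\infty\qquad(x\rightarrow1).
\end{equation}
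In the same limit $n_A+n_B\rightarrow-2a_1$. Also $|n_A|\rightarrow\infty$ if $a_1\neq0$, and $n_A\rightarrow-2a_0$ if $a_1=0$. In both cases $n_An_B<0$ near $x=1$. Hence $f_Af_Bf_F$ has a largest zero $r_s>2\mu$. This is the radius proposed as a horizon in \cite{Schw}.

A radial light ray goes from $r_s$ to $r$ in a time $\int_{r_s}^r\sqrt{f_B/f_A}\,dr$. This is finite unless $n_A$ has a multiple zero. Using $\psi-x\psi'=1/(x^2-1)$, the equations $n_A=n_A'=0$ give the curve:
\begin{equation}
\label{Curve}
a_1=\tfrac12(x^4-1),\qquad a_0=x+a_1\psi'(x),\qquad x>1.
\end{equation}
Next, suppose that $f_A$ has a simple zero at $r_s$, where $f_B$ and $f_F$ are positive. The Gauss curvature of the $(t,r)$ surfaces is then:
\begin{equation}
\mathcal{K}=-\frac{1}{\sqrt{f_Af_B}}\frac{d}{dr}\left(\frac{df_A/dr}{2\sqrt{f_Af_B}}\right)\sim\frac{1}{4f_B(r_s)(r-r_s)^2}.
\end{equation}
The Kretschmann scalar of a static spherical metric is a sum of squares, one of which is $4\mathcal{K}^2$, so it diverges. We have shown:

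\medskip
\noindent\textbf{Result I.} \emph{For $(a_0,a_1)\neq(0,0)$, the field $\tg$ of (\ref{Static}) is singular at $r=2\mu$. Off the curve (\ref{Curve}), light travels between $r_s$ and any larger radius in a finite time, in both directions. If $r_s$ is a simple zero of $f_A$ alone, it is a naked curvature singularity of $\bg$.}
\medskip

The last case includes every solution with $a_0>0$ and $a_1=0$, as well as the examples $(a_0,a_1)=(1,\pm1)$ of \cite{Schw}. On the curve (\ref{Curve}), at most a degenerate horizon can occur.

\section{\label{Sec:Kerr}Kerr Case.}

Let $g$ be the Kerr metric with mass $\mu$ and specific angular momentum $a$, where $|a|<\mu$. In ingoing coordinates:
\begin{gather}
\label{Kerr}
g=-\frac{\Delta}{\Sigma}\ell^2+2\ell\,dr+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\omega^2,\\
\ell=dv-a\sin^2\theta\,d\varphi,\qquad\omega=(r^2+a^2)d\varphi-a\,dv,\nonumber\\
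\rho=r-\mu,\qquad\sigma=\sqrt{\mu^2-a^2},\qquad\Delta=\rho^2-\sigma^2,\qquad\Sigma=r^2+a^2\cos^2\theta.\nonumber
\end{gather}
The future horizon of $g$ is at $r_+=\mu+\sigma$, that is, at $\rho=\sigma$.

\subsection{\label{Sub:Gauge}Kerr Harmonic Gauge:}

The condition $\Gamma^\gamma=0$ says that each coordinate solves the scalar wave equation. For a function $f$ independent of $v$, and for $v$ itself:
\begin{equation}
\label{Box}
\Sigma\,\Box f=\partial_r(\Delta\partial_rf)+2a\,\partial_r\partial_\varphi f+\nabla^2_{S^2}f,\qquad\Sigma\,\Box v=2r.
\end{equation}
Let $\vec n$ be the unit vector with angles $(\theta,\varphi)$, and let $\vec a=a\hat z$. Following \cite{CS}, define $(T,\vec X)$ for $\rho>0$ by:
\begin{equation}
\label{Coords}
dv=dT+\left(1+\frac{2\mu}{\rho+\sigma}\right)d\rho,\qquad\vec X=\rho\,\vec n+\vec a\times\vec n.
\end{equation}
In components, $X_1+iX_2=(\rho+ia)e^{i\varphi}\sin\theta$ and $X_3=\rho\cos\theta$, and (\ref{Box}) shows that these functions are harmonic. So is $T$, because $\Delta\left(1+\frac{2\mu}{\rho+\sigma}\right)=r^2-r_+^2$.

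The Kerr--Schild form of (\ref{Kerr}) becomes:
\begin{equation}
\label{KerrH}
g=-\left(dT+\frac{2\mu\,d\rho}{\rho+\sigma}\right)^2+\left|d\vec X+\mu\,d\vec n\right|^2+\frac{2\mu r}{r^2+(\vec a\cdot\vec n)^2}\Big(dv-(\vec a\times\vec n)\cdot d\vec n\Big)^2.
\end{equation}
This formula holds for any direction of $\vec a$. It shows that the components $g_{\alpha\beta}(\vec X;\mu,\vec a)$ are analytic in all their arguments for $\rho>0$ and $|\vec a|<\mu$, including on the axis and at $\vec a=0$. It also shows that $g_{\alpha\beta}-\eta_{\alpha\beta}$ and its derivatives with respect to the parameters are $O(1/r)$, and that each $\vec X$ derivative improves the decay by one power.

We will need the following property:

\medskip
\noindent(H) \emph{A $T$-independent solution of $\Box f=0$ that is smooth for $r\geq r_+$ and is $O(r)$ at infinity is an affine function of $\vec X$.}
\medskip

To prove it, project $f$ on a spherical harmonic $Y_{Lm}(\theta,\varphi)$. By (\ref{Box}), the coefficient obeys:
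\begin{equation}
\left((\rho^2-\sigma^2)f_{Lm}'\right)'+2iam\,f_{Lm}'=L(L+1)f_{Lm}.
\end{equation}
The operator on the left sends $\rho^n$ to $n(n+1)\rho^n$ plus lower powers, so there is a polynomial solution of degree exactly $L$. The Wronskian of two solutions has modulus $\mathrm{const}/(\rho^2-\sigma^2)$, so every solution that is smooth at $\rho=\sigma$ is a multiple of this polynomial. The growth condition leaves only $L\leq1$. This gives a four-dimensional space, which is spanned by $1,X_1,X_2,X_3$.

In particular, the choice (\ref{Coords}) is canonical. Any other harmonic coordinates that are smooth at the future horizon, and differ from these by $T$-independent functions of size $o(r)$, differ from them by constants.

\subsection{\label{Sub:Solution}Kerr solution:}

We call $\tg$ \emph{regular} if its components in the coordinates (\ref{Coords}) are independent of $T$, are smooth for $r\geq r_0$ with some $r_0\in(\mu,r_+)$, and satisfy $\partial^k\tg_{\alpha\beta}=O(r^{-1-k})$ for all $k\geq0$.

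Every metric $g_{\alpha\beta}(\vec X+\vec c\,;\mu,\vec a)$ satisfies $R_{\alpha\beta}=0$ and $\Gamma^\gamma=0$. Differentiating these identities with respect to the parameters, we find that:
\begin{equation}
\label{General}
\tg_{\alpha\beta}=\left(\tm\frac{\partial}{\partial\mu}+\tilde a^i\frac{\partial}{\partial a^i}+c^i\frac{\partial}{\partial X^i}\right)g_{\alpha\beta}(\vec X;\mu,\vec a)
\end{equation}
is a regular solution of (\ref{EOM}) and (\ref{Gauge}), for any constants $\tm$, $\tilde a^i$ and $c^i$. The $\td$ mass is $\tm$, which is $a_0\mu$ in the notation of \cite{Schw}. The $\td$ angular momentum is $\tm a^i+\mu\tilde a^i$, and $c^i$ describes a dipole.

To show that there are no other regular solutions, we use the zero-frequency case of the mode theorem of \cite{AHW} (see \cite{HHV} for $a=0$), in the following weak form:

\medskip
\noindent\emph{On a Kerr metric with $|a|<\mu$, let $\tg$ be a stationary solution of the linearized vacuum equations that is smooth across the future horizon and satisfies $\partial^k\tg_{\alpha\beta}=O(r^{-1-k})$ for all $k$. Then $\tg$ is a linearized Kerr metric plus $\mathcal{L}_\xi g$, for a vector field $\xi$ that is smooth across the future horizon.}
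\medskip

Those papers assume that $\tg$ lies in a weighted b-Sobolev space with weight in $(-\frac32,-\frac12)$, which our decay condition implies. Linearized Kerr metrics computed in different coordinates differ by a Lie derivative. So, after subtracting a solution (\ref{General}), we may assume that $\tg=\mathcal{L}_\xi g$. We now determine $\xi$.

\textbf{1)} \emph{Growth.} The variation $\td\Gamma^\gamma_{\alpha\beta}$ equals $\partial_\alpha\partial_\beta\xi^\gamma$ plus terms of the form $\Gamma\,\partial\xi$ and $\xi\,\partial\Gamma$, and it is $O(r^{-2})$ by regularity. Therefore, for large $r$:
\begin{equation}
|\partial\partial\xi|\leq\mathrm{const}\cdot r^{-2}\left(1+|\partial\xi|+|\xi|/r\right).
\end{equation}
On $T=0$, let $\Psi(s)$ be the maximum of $|\partial\xi|$ over $s_0\leq|\vec X|\leq s$, with $s_0$ large and fixed. Integration along rays gives $|\xi|/|\vec X|\leq\mathrm{const}+\Psi(|\vec X|)$, and then $\Psi(s)\leq\mathrm{const}\,\big(1+\int_{s_0}^s\Psi(s')\,s'^{-2}ds'\big)$. By Gr\"onwall's inequality $\Psi$ is bounded. So $\partial\xi=O(1)$ and $\xi=O(r)$ on $T=0$.

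\textbf{2)} \emph{Stationarity.} Since $g$ and $\tg$ are stationary, $[\partial_T,\xi]$ is a Killing field of $g$, hence a combination of $\partial_T$ and rotations. Its components $\partial_T\xi^\alpha$ are bounded on $T=0$, so it equals $\lambda\partial_T$ with $\lambda$ constant. Then $\tg_{TT}=\xi^i\partial_ig_{TT}+2\lambda g_{TT}\rightarrow-2\lambda$ at infinity. Thus $\lambda=0$, and $\xi$ is independent of $T$.

\textbf{3)} \emph{Gauge.} When $\Gamma^\gamma=0$ and $\tg=\mathcal{L}_\xi g$, we have $\td\Gamma^\gamma=g^{\alpha\beta}\partial_\alpha\partial_\beta\xi^\gamma$. This is the scalar wave operator acting on the function $\xi^\gamma$. By (\ref{Gauge}) and (H), $\xi^\gamma=c^\gamma+\Lambda^\gamma{}_iX^i$ with constant coefficients. The condition $\tg\rightarrow0$ forces $\Lambda^T{}_i=0$ and $\Lambda_{ij}=-\Lambda_{ji}$, so $\xi$ is a translation plus a rotation. A translation gives the last term of (\ref{General}). A rotation acts on (\ref{KerrH}) by rotating $\vec a$, so it gives the second term. We have shown:

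\medskip
\noindent\textbf{Result II.} \emph{For every $|a|<\mu$, the regular solutions of (\ref{EOM}) and (\ref{Gauge}) over the Kerr metric (\ref{KerrH}) are exactly the fields (\ref{General}).}
\medskip

In particular, regularity leaves no analogue of $a_1$.

\subsection{\label{Sub:BH}Black Holes:}

For fixed $|a|<\mu$, every solution (\ref{General}) with small enough constants gives a black hole. Indeed, on $\rho\geq\sigma/2$ the components of $g$ and $g^{-1}$ are bounded and those of $\tg$ are uniformly small. So $\bg$ is Lorentzian and asymptotically flat. The surface $\rho=\sigma/2$ is spacelike for $g$ and is crossed only inwards, and this persists for $\bg$.

To be relevant as Dark Matter, however, $\tm$ should be comparable to $\mu$ or larger, and then this argument fails. From now on we take $\tm>0$ arbitrary and $\tilde a^i=c^i=0$. This means that both kinds of matter have the same center and the same specific angular momentum.

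In this case, (\ref{General}) is a derivative at fixed $(T,\rho,\theta,\varphi,a)$. Define:
\begin{equation}
\label{Defs}
p=\frac{2\tm r}{\Sigma},\qquad Q=\tm\frac{\partial}{\partial\mu}\frac{2\mu}{\rho+\sigma}=\frac{2\tm(\sigma\rho-a^2)}{\sigma(\rho+\sigma)^2},\qquad D=\frac{\Delta}{\Sigma},\qquad\nu=\frac{\mu}{r}.
\end{equation}
Using $\td r=\tm$ and $\omega+a\ell=\Sigma\,d\varphi$, we get:
\begin{equation}
\td\Sigma=p\Sigma,\qquad\td\Delta=-p\nu\Sigma,\qquad\td\ell=Q\,dr,\qquad\td\omega=p(\omega+a\ell)-aQ\,dr.
\end{equation}
The variation of (\ref{Kerr}) is then:
\begin{equation}
\label{Tilde}
\tg=p(D+\nu)\ell^2-2DQ\,\ell\,dr+2Q\,dr^2+p\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\Big(p\,\omega^2+2a\,\omega\,(p\ell-Q\,dr)\Big).
\end{equation}
We add (\ref{Kerr}) and complete the square in $\omega$. With $\hat\omega=\omega+a(p\ell-Q\,dr)/(1+p)$, the effective metric is:
\begin{equation}
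\label{Eff}
\bg=-F\ell^2+2G\,\ell\,dr+H\,dr^2+(1+p)\left(\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\hat\omega^2\right),
\end{equation}
where:
\begin{equation}
F=D-p(D+\nu)+zp^2,\quad G=1-Q(D-zp),\quad H=2Q-zQ^2,\quad z=\frac{a^2\sin^2\theta}{\Sigma(1+p)}.
\end{equation}
If we write $N=G^2+FH$, then:
\begin{equation}
\label{Det}
\det\bg=(1+p)^2N\det g,\qquad\bg^{rr}=F/N.
\end{equation}

To simplify $F$ and $N$, introduce:
\begin{equation}
\label{Aux}
y=\frac{r^2}{\Sigma},\qquad A=D-z(1+p)=1-2\nu y,\qquad h=y(A+\nu),\qquad w=p(A+\nu)=\frac{2\tm h}{r}.
\end{equation}
Expanding the products gives three identities:
\begin{equation*}
F=D-zp-w,\qquad(D-zp)^2-zF=DA+zp\nu,\qquad(1+p)F=D-p\nu-pw.
\end{equation*}
Consequently:
\begin{align}
\label{N}
N&=1-2Qw+Q^2(DA+zp\nu),\\
\label{P}
P&\equiv\Sigma(1+p)F=\Delta-2\mu\tm-4\tm^2h.
\end{align}
Put $j=1-\nu=\rho/r$, so that $0<j<1$. We have $0\leq1-y\leq\nu^2$ and $y>\frac12$. Since $h=y(1+\nu-2\nu y)=j+(1-y)(2\nu y-j)$, it follows that:
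\begin{equation}
\label{hBounds}
0<j(1-\nu^2)\leq h\leq\min\{1,\;j+2\nu^3\}.
\end{equation}
We now study (\ref{Eff}) with the help of two radii:
\begin{equation}
\label{Radii}
\rho_1=\max\{\sigma,2\tm\},\qquad\rho_2=\sqrt{\sigma^2+2\mu\tm+4\tm^2}.
\end{equation}

\textbf{1)} \emph{Signature.} In \textbf{Appendix A} we prove that $N>0$ on $\rho\geq\rho_1$, provided that $|a|\leq0.998\mu$ or $\tm\geq\mu/2$. We assume one of these conditions. By (\ref{Eff}), $\bg$ is Lorentzian there away from the axis. It is analytic on the axis by (\ref{KerrH}) and nondegenerate by (\ref{Det}), so it is Lorentzian on the axis too.

\textbf{2)} \emph{Time orientation.} Define null vectors $k_\pm$ by:
\begin{equation}
\hat\omega(k_\pm)=d\theta(k_\pm)=0,\qquad dr(k_\pm)=\pm1,\qquad\ell(k_\pm)=\frac{\sqrt N\pm G}{F}.
\end{equation}
Since $\ell\wedge\omega=\Sigma\,dv\wedge d\varphi$, they are smooth combinations of $\partial_v$, $\partial_r$ and $\partial_\varphi$ wherever $F\neq0$. Where $F=0$, we have $G=1-Qw$. This is positive, because $0<w<1$ and $Q<1$ by (\ref{QW}). So $\ell(k_-)=H/(\sqrt N+G)$ is smooth there as well. Thus $k_-$ is a nowhere vanishing null field on all of $\rho\geq\rho_1$. At large $r$ it approaches $-\partial_r$, the future-directed ingoing null vector of (\ref{Kerr}), so it defines the future direction.

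\textbf{3)} \emph{Trapping.} If $\rho_1=\sigma$, then $\Delta=0$ at $\rho_1$, so $P<0$ there. If $\rho_1=2\tm$, then $2\tm=jr$ and $\Delta\leq j^2r^2$ at $\rho_1$, and (\ref{hBounds}) gives:
\begin{equation}
P/r^2\leq j^2-\nu j-j^3(1-\nu^2)=-j\nu^2(1-j^2)<0.
\end{equation}
In both cases $\bg^{rr}<0$ on and near $\rho=\rho_1$. There, $dr$ has a single sign on all future-directed causal vectors. This sign is negative, because $dr(k_-)=-1$. So no causal curve escapes from a neighborhood of this surface.

\textbf{4)} \emph{Escape.} For $\rho>\rho_2$ we have $F>0$, because $h\leq1$. There $\bg(k_+,k_-)=-2N/F<0$, so $k_+$ is future-directed. Along its integral curves $r$ increases at unit rate, so they reach infinity.

\textbf{5)} \emph{Nature of the horizon.} Let $a\neq0$, and suppose that the event horizon were a null hypersurface whose normal $K$ is a combination of $\partial_v$ and $\partial_\varphi$. The horizon is invariant under both symmetries, so $\partial_v$ and $\partial_\varphi$ are tangent to it, hence orthogonal to $K$. By (\ref{Eff}), $\partial_\theta$ is orthogonal to $K$ too. Then $r$ is locally constant on the horizon, and $\bg^{rr}=0$ on it. So $P$ vanishes on an interval of $\theta$ at fixed $r$. But at fixed $r$, $P$ is a quadratic polynomial in $y$ with leading coefficient $8\nu\tm^2\neq0$, and $y$ is not constant on any interval of $\theta$. This is a contradiction.

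Altogether, we have shown:

\medskip
\noindent\textbf{Result III.} \emph{Let $|a|\leq0.998\mu$ and $\tm>0$, or let $|a|<\mu$ and $\tm\geq\mu/2$. Then (\ref{Eff}) is an analytic, time-oriented, asymptotically flat Lorentzian metric on $\rho\geq\rho_1$. It contains a black hole, whose event horizon lies in $\rho_1<\rho\leq\rho_2$. The tensors $g$, $\tg$ and $\bg$ have no singularity on or outside this horizon. If $a\neq0$, the horizon is not a Killing horizon of any combination of $\partial_T$ and $\partial_\varphi$.}
\medskip

Some restriction on the spin is necessary. Take $\mu=1$, $\tm=1/20$, $\rho=1/2$ and $\theta=\pi/2$, and let $a\rightarrow1$. Then $\Sigma^2(DA+zp\nu)\rightarrow-3/32$ and $Q\rightarrow-\infty$, so $N\rightarrow-\infty$, while $\rho_2^2\rightarrow0.11<\rho^2$. Hence, for $a$ close enough to $\mu$, this effective metric degenerates somewhere in $\rho>\rho_2$.

\section{\label{Sec:Schw}Schwarzschild Case.}

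\subsection{Regular solution:}

Let $a=0$. Averaging (\ref{General}) over rotations removes $\tilde a^i$ and $c^i$. So there is exactly one regular spherically symmetric solution for each $\tm$. With $u=2\mu/r$ and $Q=w=2\tm(r-\mu)/r^2$, it is:
\begin{align}
g&=-(1-u)\,dT^2+2u^2\,dT\,dr+(1+u)(1+u^2)\,dr^2+r^2d\Omega^2,\\
\label{Spherical}
\tg&=w\left(dT^2+4u\,dT\,dr+(1+2u+3u^2)\,dr^2\right)+2\tm r\,d\Omega^2.
\end{align}
Its time-time and angular components agree with (\ref{Static}) for $a_0=\tm/\mu$ and $a_1=0$. However, in the Schwarzschild time $t$, for which $dT=dt+u^2dr/(1-u)$, it has $\tg_{tr}=wu(2-u)/(1-u)$. The ansatz of \cite{Schw} excludes this component.

Let $\tm>0$ and $M=\mu+\tm$. The functions in (\ref{Eff}) reduce to:
\begin{equation}
F=1-\frac{2M}{r}+\frac{2\mu\tm}{r^2},\qquad G=1-w(1-u),\qquad N=1-w^2\left(2-(1-u)^2\right).
\end{equation}
By steps 3 and 4 above, the event horizon is the larger zero $r_H$ of $F$. It is a nondegenerate Killing horizon. There $w=1-u$ and $G=u(2-u)$, so its radius and its surface gravity $\kappa_H=F'/(2G)$ are:
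\begin{equation}
r_H=M+\sqrt{\mu^2+\tm^2},\qquad\kappa_H=\frac{\sqrt{\mu^2+\tm^2}}{4\mu\left(\tm+\sqrt{\mu^2+\tm^2}\right)}.
\end{equation}
The static solution with $a_1=0$ has its naked singularity at this same radius.

\subsection{Gravitational Lensing:}

Put $C=r(r+2\tm)$ and $V=C/F$. An equatorial light ray with unit energy and impact parameter $b$ obeys:
\begin{equation}
\label{Ray}
N\dot r^2=1-b^2/V,\qquad\dot\varphi=b/C.
\end{equation}
The radius $b_c$ of the shadow is therefore given by $b_c^2=\min_{r>r_H}V$. In units $M=1$, and with $\chi=\tm/M\in(0,1)$, the derivative $V'$ has the sign of:
\begin{equation}
r^3-(3-\chi)r^2-4\chi^2r+6\chi^2(1-\chi).
\end{equation}
This cubic is positive at $r=0$, so it has a negative root. Since $V\rightarrow\infty$ at $r_H$ and at infinity, it has an odd number of roots above $r_H$, counted with multiplicity. Hence there is exactly one photon sphere $r_{ph}$. At $r=3-\chi>r_H$ the cubic equals $-2\chi^2(3+\chi)<0$, so $r_{ph}>3-\chi$. It follows that:
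\begin{equation}
\frac{d\ln b_c}{d\chi}=\frac12\frac{\partial\ln V}{\partial\chi}\bigg|_{r_{ph}}=\frac{r^2-(3-2\chi)r+2\chi^2}{(r+2\chi)\,r^2F}\bigg|_{r_{ph}}>0.
\end{equation}
The limits of $r_{ph}$ as $\chi\rightarrow0$ and $\chi\rightarrow1$ are $3$ and $1+\sqrt5$, and $r_{ph}=3-\chi+O(\chi^2)$. So, at fixed $M$, the shadow grows strictly with the fraction of $\td$ Matter, and:
\begin{equation}
27M^2<b_c^2<(22+10\sqrt5)M^2,\qquad b_c=3\sqrt3\,M\left(1+\frac{\chi^2}{6}+O(\chi^3)\right).
\end{equation}

For the deflection at large $b$, we use $\zeta=V^{-1/2}$ as the variable in (\ref{Ray}):
\begin{equation}
\Delta\varphi+\pi=2b\int_0^{1/b}\frac{I(\zeta)\,d\zeta}{\sqrt{1-b^2\zeta^2}},\qquad I=\frac{\sqrt N}{C}\left|\frac{dr}{d\zeta}\right|.
\end{equation}
By Lagrange inversion, the coefficient of $\zeta^n$ in $I$ equals the coefficient of $r^{-n}$ in $\sqrt N\,(1+2\tm/r)^{(n-1)/2}F^{-(n+1)/2}$. Thus $I=1+2M\zeta+\frac12(15M^2+\tm^2)\zeta^2+O(\zeta^3)$, and:
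\begin{equation}
\Delta\varphi=\frac{4M}{b}+\frac{\pi\,(15M^2+\tm^2)}{4b^2}+O\!\left(\frac{M^3}{b^3}\right).
\end{equation}
The first term agrees with \cite{Schw}, where it was used to bound $a_0$ for the Sun. However, the Newtonian potential felt by massive particles is $-M/r$ \cite{NR}, so planetary orbits measure $M$ and not $\mu$. Once $M$ is fixed in this way, the deflection depends on $\td$ Matter only at second order.

\section*{Conclusions.}

$\td$ Gravity has black holes with any positive $\td$ mass, rotating or not. They are not the static solutions known before, which generically end at a visible boundary. They appear when the extended harmonic gauge is imposed in coordinates that cross the future horizon. Regularity then fixes $\tg$ up to a mass, an angular momentum and a dipole. For co-rotating $\td$ Matter, we proved that the effective metric is a black hole for all spins up to $0.998\mu$, and that the statement cannot be extended to all subextremal spins.

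Several questions remain open. For general $\tilde a^i$ and $c^i$, we established the black hole property only for small $\tg$. We have not studied stability, formation by collapse, or global causality conditions for the rotating effective metric. Finally, massive particles cannot leave $r\leq r_+$, but we have not determined whether the larger horizon seen by light also confines them.

\section*{Appendix A: Positivity of $N$.}

Let $\tm>0$, $|a|<\mu$ and $\rho\geq\rho_1$. Then $2\tm/r\leq j$, $0\leq D<1$ and $D\geq A\geq1-2\nu$. We have:
\begin{equation*}
\rho\left(r^2-(\rho+\sigma)^2\right)=\rho(\mu-\sigma)(2\rho+\mu+\sigma)\leq2(\mu-\sigma)r^2\leq\frac{a^2}{\sigma}r^2,
\end{equation*}
where the last step uses $a^2=(\mu-\sigma)(\mu+\sigma)$. By (\ref{Defs}), this says that $Q\leq2\tm\rho/r^2$. Together with (\ref{Aux}) and (\ref{hBounds}), it gives:
\begin{equation}
\label{QW}
Q\leq j^2<1,\qquad0<w\leq j<1,\qquad w\leq j^2+2j\nu^3.
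\end{equation}

\subsection*{Case $Q\geq0$:}

If $\nu\leq\frac12$, then $DA\geq(1-2\nu)^2$. If $\nu>\frac12$, then $DA\geq D(1-2\nu)\geq1-2\nu$. In both cases $DA\geq1-4\nu$. From (\ref{N}) and (\ref{QW}):
\begin{align}
1-N&\leq(2Qj^2-Q^2)+4\nu Q^2+4Qj\nu^3\nonumber\\
&\leq j^4+4\nu j^4+4j^3\nu^3\nonumber\\
&=j^5+5j^4\nu+4j^3\nu^3<(j+\nu)^5=1.
\end{align}
So $N>0$, with no restriction on the spin.

\subsection*{Case $Q<0$:}

Let $W=DA+zp\nu$. Since $w>0$, (\ref{N}) gives $N\geq1+Q^2W$, so only points with $W<0$ matter. At such a point $A<0$, hence $\rho<\mu$. There are no such points if $\tm\geq\mu/2$, because then $\rho_1\geq\mu$.

It remains to treat $W<0$ when $|a|\leq0.998\mu$. Set $\mu=1$, $e=2\tm/(1+p)$ and $s=\sqrt\Delta$. Then $s\leq\rho<1$, $r\geq1+s$ and:
\begin{equation}
0<-\Sigma^2W=a^2\sin^2\theta\,(\Delta-e)-\Delta^2.
\end{equation}
This forces $\Delta>e$. Since $a^2\sin^2\theta\leq1$, we obtain:
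\begin{equation}
\label{A1}
0<-\Sigma^2W\leq S-e,\qquad S=s^2(1-s^2).
\end{equation}
In particular $e<S$, so $p/(1+p)=er/\Sigma\leq e/r<s^2(1-s)$. Therefore $(1+p)^{-2}\geq1-2s^2(1-s)$. Since $2s(1-s^2)\leq4/\sqrt{27}<1$, this gives:
\begin{equation}
\label{A2}
\frac{1+s}{(1+p)^2}\geq1+s\left(1-2s(1-s^2)\right)\geq1.
\end{equation}
Next, using $\rho<1$ and $a^2=1-\sigma^2$:
\begin{equation}
\label{A3}
|Q|\leq\frac{e(1+p)\,a^2}{\sigma(\rho+\sigma)^2}=\frac{e(1+p)\,a^2}{\sigma s^2}\,\frac{\rho-\sigma}{\rho+\sigma}\leq\frac{e(1+p)(1-\sigma)^2}{\sigma s^2}.
\end{equation}
We combine (\ref{A1})--(\ref{A3}) with $\Sigma^2\geq(1+s)^4$ and with the elementary maxima $e^2(S-e)\leq\frac{4}{27}S^3$ and $s^2(1-s)^3\leq\frac{108}{3125}$. The result is:
\begin{equation}
1-N\leq\frac{(1-\sigma)^4}{\sigma^2}\,\frac{e^2(S-e)}{s^4(1+s)^3}\leq\frac{(1-\sigma)^4}{\sigma^2}\,\frac{4}{27}\,s^2(1-s)^3\leq\frac{16}{3125}\,\frac{(1-\sigma)^4}{\sigma^2}.
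\end{equation}
For $|a|\leq0.998$ we have $\sigma^2\geq0.003996>0.063^2$, so $(1-\sigma)^2/\sigma<0.937^2/0.063<13.95$. Since $13.95^2<195<3125/16$, we conclude that $N>0$.

\end{document}
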